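\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\alpha_c^t}
\newcommand{\cc}{\chi_c^t}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Bounded monochromatic components for random graphs of all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-component chromatic number of a graph is the least number of colours in a vertex colouring whose monochromatic components have at most $t$ vertices. Broutin and Kang found its first-order asymptotics for $\Gnp$ when $p$ is fixed and $t=\Theta(\log n)$, and left the sparse case open.

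We determine the average class size of an optimal colouring to within an additive $O(1/p)$, for every $t$ and every $p$ with $np\to\infty$. For $p$ bounded away from $1$ we reduce the error to $o(1/p)$, in a range of $t$ that includes the whole threshold and everything below it. For fixed $p$, this replaces the error $o(\log n)$ of Broutin and Kang by $o(1)$.

We prove corresponding estimates for the $t$-component stability number. For fixed $p$ and every $t$, it is concentrated on two explicit consecutive values.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices of a graph $G$ is a {\it $t$-component set} if each component of the subgraph that it induces has at most $t$ vertices. The largest size of such a set is the {\it $t$-component stability number} $\ac(G)$. The least number of such sets that partition $V(G)$ is the {\it $t$-component chromatic number} $\cc(G)$.

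We consider these parameters for the binomial random graph $\Gnp$. Throughout, $p=p(n)\in(0,1)$ satisfies $np\to\infty$, and $t=t(n)$ is an integer with $1\le t\le n$. We write
\[
q=1-p,\qquad b=1/q,\qquad \beta=\log b,\qquad L=\log_b np,
\]
and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

The case $t=1$ is the chromatic number. Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc} proved that $n/\chi(\Gnp)\sim 2L$ a.a.s., in the dense and sparse cases respectively. For fixed $p$, McDiarmid~\cite{McD} located $n/\chi(\Gnp)$ to within $O(1)$, and Heckel~\cite{Hec} to within $o(1)$. Recently Guo and Wang~\cite{GW} obtained an error of $O(1/p)$ at all densities.

General $t$ was studied by Broutin and Kang~\cite{BK}. Their main theorem says that if $p$ is fixed and $t\sim\tau\log_b n$ with $\tau>0$, then a.a.s.
\begin{equation}\label{eq:BK}
\cc(\Gnp)\sim\frac{n}{\kappa(\tau)\log_b n},\qquad\text{where}\quad
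\kappa(\tau)=\frac{\tau^2i(i+1)}{2(i\tau-1)},\quad i=\left\lfloor1+\frac2\tau\right\rfloor .
\end{equation}
For fixed $p$ and $t\le\log\log_b n$, they located $\ac$ and $n/\cc$ to within $O(1)$. For $p\to0$, they determined $\cc$ up to a factor $2$ when $t=o(L)$ and up to a constant factor when $t=\Theta(L)$, and they left both gaps as open problems.

Our results need some notation. For real $k\ge t$, put $i=\lfloor k/t\rfloor$ and
\[
\rho(k)=k-it,\qquad f(k)=\binom i2t^2+it\rho(k),\qquad g(k)=\frac{f(k)}k .
\]
For integer $k$, a complete multipartite graph with $k$ vertices and parts of size at most $t$ has at least $f(k)$ edges, and this is attained. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:K}
The function $f$ is convex. The function $g$ is continuous with slope in $[1/4,1]$, and is concave between consecutive multiples of $t$. Its inverse is $K(x)=x\kappa(t/x)$ for $x>0$. We have $t+x\le K(x)\le t+2x$, and $K(x)=t+x+x^2/(t-x)$ if $x\le t/2$.
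\end{lemma}

Set $K(x)=t$ for $x\le0$. Our first theorem needs no further assumption on $p$ or $t$.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, with
\[
\lambda=\log_b\frac{n(1-q^t)}t-\frac{\log_b\log np}{t}\qquad\text{and}\qquad K_0=K(\lambda),
\]
a.a.s.\ $|\ac(\Gnp)-K_0|\le C/p$ and
\[
\left\lceil\frac n{K_0+C/p}\right\rceil\le\cc(\Gnp)\le\left\lceil\frac n{\max\{t,K_0-C/p\}}\right\rceil .
\]
\end{theorem}

If $L\to\infty$ and $t=O(L)$, then $\lambda\sim L$ and $1/p=o(L)$. So both problems of~\cite{BK} on sparse graphs are settled.

\begin{corollary}
If $L\to\infty$ and $t/L\to\tau\in[0,\infty)$, then a.a.s.\ $\cc(\Gnp)\sim n/(\kappa(\tau)\log_b np)$, where $\kappa(0)=2$.
\end{corollary}

We next identify the term of order $1/p$, which differs for the two parameters. Let $c_j$ be the probability that $G_{j,p}$ is connected. Let $I(x)=x-1-\log x$, and let $z\in(0,1)$ solve $I(z)=\beta L^2/t$. With $\rho_0=\rho(K_0)$, define
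\[
\lambda^*=\frac1t\log_b\frac{e\,n^tc_t}{2\,(t-1)!\,L}+\frac{\rho_0}{K_0}\log_b\frac t{\rho_0}-\frac z\beta,\qquad
K_\alpha=K(\lambda^*),\qquad K_\chi=K\left(\lambda^*-\frac1\beta-\frac L{K_0}\right).
\]
The middle term of $\lambda^*$ is read as $0$ if $\rho_0=0$. The following is our main result.

\begin{theorem}\label{thm:sharp}
Suppose that $p$ is bounded away from $1$. Then the following hold a.a.s.
\begin{enumerate}
\itemsep0pt
\item $\ac(\Gnp)=\lfloor K_\alpha+o(1/p)\rfloor$.
\item Suppose $t=o(pL^2)$. Let $k=\lfloor K_\chi\rfloor$, and let $u^*$ be the largest $u\in[0,K_\chi-k]$ for which $(1-u)\log_b(1-u)+u\,(g(k+1)-g(K_\chi))\le0$. Then
\[
\cc(\Gnp)=\frac n{k+u^*+o(1/p)} .
\]
\item If $t=o(n)$, then $\lceil n/(K_\chi+o(1/p))\rceil\le\cc(\Gnp)\le\lceil n/(K_\chi-1-o(1/p))\rceil$.
\end{enumerate}
\end{theorem}

In the setting of~\eqref{eq:BK}, part~(ii) gives the denominator to within $o(1)$. There the first term of $\lambda^*$ is $\log_b(en/t)+o(1)$, and $z=o(1)$. If $p\to0$, the bounds in~(iii) agree. Moreover $K_\chi$ is then, up to $o(1/p)$, the value of $K_\alpha$ for a random graph on $n/e$ vertices.

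\paragraph{Further remarks:}
\begin{itemize}
\itemsep0pt
\item[$\star$] For fixed $p$, part~(i) gives two-point concentration for every $t$. Broutin and Kang asked how far constant-width concentration extends, and remarked that it is impossible for $t=\Omega(\sqrt{\log n})$. In fact the rounding term behind that remark moves the interval without widening it. For fixed $p$ and fixed $t$, two-point concentration also follows from a general theorem of Akhmejanova and Kozhevnikov~\cite{AK}, which does not identify the two values.
\item[$\star$] For $t=1$, Theorem~\ref{thm:uniform} gives the estimate of~\cite{GW}, and Theorem~\ref{thm:sharp}(ii) with $p$ fixed is the theorem of~\cite{Hec}. For $t=1$ and $p\to0$ we get $n/\chi(\Gnp)=2\log_b np-2\log_b(2\log np)+o(1/p)$. More precise results are known for sufficiently small $p$; see~\cite{AN,CPS}, and the account in~\cite{GW} of the range $p=o(n^{-1/2})$. We have not seen this formula proved for all $p\to0$.
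\item[$\star$] We take the second moment of whole colourings, as in~\cite{AN,Hec}, and amplify it by concentration, as in~\cite{Fri,Luc2}. The obstruction that defines $u^*$ is Heckel's, and the grouping of components into a few parts comes from~\cite{BK}. Lemma~\ref{lem:robust} plays the part of the exponential lower tails for the stability number in~\cite{WZ,GW}. The main new ingredients are the overlap bound of Lemma~\ref{lem:overlap}, its refinement for nearly equal sets, and the weighted union bound in Section~\ref{sec:large}.
\item[$\star$] Some cases of the finer problem remain. For $p$ bounded away from $0$ and $t=\Omega(\log^2n)$, part~(iii) leaves a gap of $1+o(1)$. For $p\to1$, and for $\cc$ when $t=\Theta(n)$, we prove only Theorem~\ref{thm:uniform}.
\end{itemize}

\paragraph{Plan of the paper.}
Section~\ref{sec:first} contains the first moment estimates. In Section~\ref{sec:second} we give the second moment argument and prove Theorem~\ref{thm:uniform}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:small} for $t=o(pL^2)$, and in Section~\ref{sec:large} for larger $t$.

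\section{The first moment for $t$-component $k$-sets}\label{sec:first}

From now on $G=\Gnp$, $n$ is large, and a $t$-component set is called {\it good}. Put
\[
d=np,\qquad \ell=\log d=\beta L,\qquad \gamma=\beta/p\ge\max\{1,\beta\},\qquad \nu_j=(1-q^j)/j .
\]
We pass to subsequences freely. In particular, we assume that $t$ is constant or tends to infinity, and that $p$ and $t/(pL^2)$ have limits in $[0,\infty]$.

Let $P_k$ be the probability that a given $k$-set is good, so that $P_k\ge q^{f(k)}$. The expected number of good $k$-sets is at most $e^{kh(k)}$, where
\[
h(k)=\log\frac{en}k+\frac1k\log P_k .
\]

\begin{proposition}\label{prop:h}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\itemsep0pt
\item If $k\ge\max\{t,L/2,1/p\}$, then $h(k)\le\beta(\lambda-g(k))+C_0\gamma$. If also $k\le t+3L$, then $h(k)\ge\beta(\lambda-g(k))-C_0\gamma$.
\item If $p$ is bounded away from $1$, $t=o(pL^2)$ and $k=K_0+o(L)$, then $h(k)=\beta(\lambda^*-g(k))+o(1)$.
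\end{enumerate}
\end{proposition}

We show in the appendix that
\begin{equation}\label{eq:conn}
\frac{(e\nu_j)^j}{ej^{3/2}(1-q^j)}\le\frac{c_j}{j!}\le\frac{(e\nu_j)^j}{1-q^j}.
\end{equation}
Note also that $\max\{p,jp/(1+jp)\}\le1-q^j\le\min\{1,jp\}$. One consequence is
\begin{equation}\label{eq:star}
\beta\lambda^*=\log(en\nu_t)-\frac{\log pL}t+\frac{\rho_0}{K_0}\log\frac t{\rho_0}-z+O\left(\frac{1+\log t}t\right).
\end{equation}
Hence $\lambda^*=\lambda+O(1/p)$ when $p$ is bounded away from $1$.

\begin{lemma}\label{lem:P}
Let $k\ge\max\{t,1/p\}$ and $\rho=\rho(k)$. Then
\[
P_k=q^{f(k)}(k\nu_t)^k(kp)^{-k/t}e^{O(k)} .
\]
If $t\to\infty$ and $kp\to\infty$, the last factor is $(t/\rho)^\rho e^{o(k)}$. For $m\ge k/t$, the probability that a given $k$-set is good and has at least $m$ components is at most $P_k(kp)^{k/t-m}e^{O(k)}$.
\end{lemma}

\begin{proof}
Let $m_j$ denote the number of components of order $j$, and let $m=\sum m_j$. Then
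\begin{equation}\label{eq:profile}
P_k=\sum_{\sum jm_j=k}k!\,q^{k^2/2}\prod_{j=1}^t\frac1{m_j!}\left(\frac{c_jb^{j^2/2}}{j!}\right)^{m_j}.
\end{equation}
Put $i=\lfloor k/t\rfloor$ and $Q=q^{f(k)}k^k\nu_t^{it}\nu_\rho^\rho$, where $\nu_0^0=1$. The function
\[
j\mapsto\log\bigl(\nu_j^jb^{j^2/2}\bigr)=j\log\beta+j\log\frac{\sinh(\beta j/2)}{\beta j/2}
\]
is convex, because $\log(\sinh x/x)$ is increasing and convex for $x>0$. So its sum over the component orders is greatest for the orders $t,\dots,t,\rho$. For given $m$, counting compositions of $k$ shows that $\sum\prod_j1/m_j!\le\binom km/m!$. By~\eqref{eq:conn}, the terms of~\eqref{eq:profile} with $m$ components therefore sum to at most
\[
e\sqrt k\,Q\binom km\frac{p^{-m}}{m!}\le e\sqrt k\,Q\left(\frac{ek}m\right)^{2m}(kp)^{-m}.
\]
Always $m\ge k/t$ and $(ek/m)^m\le e^k$, so $P_k\le Q(kp)^{-k/t}e^{O(k)}$. If $t\to\infty$ and $kp\to\infty$, then the terms with $m\ge\eps k$ are negligible for each fixed $\eps>0$, and the error factor becomes $e^{o(k)}$.

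Conversely, by~\eqref{eq:conn} and $i!\le k^i$, the single term with orders $t,\dots,t,\rho$ is at least
\[
Q\,(et^{5/2}kp)^{-i}(et^{3/2})^{-1}\ge Q\,(kp)^{-k/t}(et^{5/2})^{-2k/t}.
\]
Finally, $e^{-1/p}(t/\rho)^\rho\le(\nu_\rho/\nu_t)^\rho\le(t/\rho)^\rho\le e^k$. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
Lemma~\ref{lem:P} gives $h(k)=\beta(\lambda-g(k))+t^{-1}\log(\ell/(kp))+O(1)$. Here $\ell/(kp)\le2\gamma$, and $kp/\ell\le t+3$ if $k\le t+3L$. This proves~(i).

In~(ii) we have $z\to0$ and $\lambda\sim L$. Suppose $t\to\infty$. Then $t^{-1}\log(k/L)\to0$. The quantity $(\rho(k)/k)\log(t/\rho(k))$ is a continuous function of $k/t$ that vanishes at infinity, so it changes by $o(1)$ when $k$ is replaced by $K_0$. The claim now follows from Lemma~\ref{lem:P} and~\eqref{eq:star}.

Suppose $t$ is constant, and put $a_j=c_jb^{j^2/2}p^{1-j}/j!=\Theta(1)$. There are $k^{O(1)}$ terms in~\eqref{eq:profile}, each of the form
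\[
k!\,q^{k^2/2}p^k(kp)^{-m}\prod_j\frac{(ka_j)^{m_j}}{m_j!},
\]
where the product is $e^{O(k)}$. As $kp\to\infty$, the largest term has $m=k/t+o(k)$. For this term $m_j=o(k)$ for all $j<t$, and the product is $(eta_t)^{k/t}e^{o(k)}$. Thus
\[
h(k)=\frac1t\log\frac{e\,n^tc_t}{k\,(t-1)!}-\frac{\beta(k-t)}2+o(1).
\]
It remains to note that $k\sim2L$ and $g(k)=(k-t)/2+O(1/k)$.
\end{proof}

\section{The uniform estimate: all $p$ and $t$}\label{sec:second}

For $u\in[0,1]$, let
\[
\Phi(u)=u+(1-u)\log(1-u)=\sum_{j\ge1}\frac{u^{j+1}}{j(j+1)} .
\]
Thus $\Phi$ is convex, $\Phi(u)\le u^2$, and $\Phi(u)/u$ increases from $0$ to $1$ with slope at least $1/2$. The falling factorial satisfies $(n)_x\ge n^xe^{-n\Phi(x/n)}$, with equality up to a factor $e^{o(n)}$.

Most of this section is spent on the next lemma. Its second case is needed only for Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:pack}
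There is an absolute constant $C_1$ with the following property. Let $k_1,\dots,k_r\in\{k-1,k\}$ have sum $N\le n$ and satisfy $k_j\ge t$ and $0.6L\le g(k_j)\le1.25L$. Suppose that either
\begin{enumerate}
\itemsep0pt
\item $k\le pL^2/(8C_1)$ and $h(k_j)\ge C_1\gamma$ for all $j$; or
\item $p$ is bounded away from $1$, $k=o(pL^2)$, $h(k_j)=O(1)$, and for some fixed $a>0$,
\begin{equation}\label{eq:partial}
\sum_{j\in J}\bigl(k_jh(k_j)-ak_j-\log r\bigr)\ge n\,\Phi\Bigl(\sum_{j\in J}k_j/n\Bigr)\qquad\text{for all }J\subseteq[r].
\end{equation}
\end{enumerate}
Then a.a.s.\ some $r$ good sets cover at least $N-n/\ell^5$ vertices. If in~(ii) $r=1$ and $p$ is bounded away from $0$, then a.a.s.\ $\ac(G)\ge k_1$.
\end{lemma}

Uncovered vertices are handled by a standard fact, proved in the appendix.

\begin{lemma}\label{lem:rest}
A.a.s.\ every set of at most $2n/\ell^5$ vertices has a proper colouring with $O(d/\ell^5)$ colours.
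\end{lemma}

In Lemma~\ref{lem:pack} we have $kp\le\ell^2$. So if $N\ge n-2k$, then a.a.s.\ $\cc(G)\le r+O(d/\ell^5)$, and hence
\begin{equation}\label{eq:finish}
n/\cc(G)\ge n/r-O(k^2p/\ell^5)=n/r-o(1/p).
\end{equation}
For large $t$ we colour greedily instead.

\begin{lemma}\label{lem:greedy}
Let $0<\eps\le1$, $pL\ge1$ and $t\ge20L/\eps^3$. Then a.a.s.\ $\ac(G)\ge t+\lfloor\log_b(n/t)-\eps/p\rfloor$ and $\cc(G)\le\lceil n/k^-\rceil$, where $k^-=t+\log_b(n/(et))-1-2\eps/p$.
\end{lemma}

\begin{proof}
Suppose that $m$ vertices are uncoloured. If $m\le t$, they form the last class. Otherwise let $s=\max\{0,\lfloor\log_b(m/t)-\eps/p\rfloor\}$, so that $s\le L\le\eps t/20$. Choose $s$ uncoloured vertices and expose their edges. Form a class from them and $t$ of their uncoloured common non-neighbours. No pair of remaining vertices has been exposed.

If $s>0$, the number of common non-neighbours is binomial with mean $\mu=(m-s)q^s\ge e^{0.9\eps\gamma}t$. By Chernoff's bound, the step fails with probability at most $e^{-\eps^2\mu/8}\le e^{-\eps^3\gamma t/9}\le d^{-2}$. There are at most $d$ steps, so a.a.s.\ none fails. The first step gives the bound on $\ac$.

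If vertices remain after $R$ steps, then $m>jt$ at the $j$th of these steps counted from the end. Summing the class sizes gives
\begin{equation}\label{eq:greedy}
n>R(t-1-\eps/p)+\log_bR!\ge R\bigl(t-1-\eps/p+\log_b(R/e)\bigr).
\end{equation}
This is false for $R=\lceil n/k^-\rceil$, since then $R\ge e^{-\eps}n/t$.
\end{proof}

We deduce Theorem~\ref{thm:uniform} before turning to the second moment.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We have $\ell-\log(1+tp)-\log\ell\le\beta\lambda\le\ell$, and so $L/2\le K_0\le t+2L$. For $k=\lceil K_0+4(C_0+1)/p\rceil$, Lemma~\ref{lem:K} and Proposition~\ref{prop:h}(i) give $e^{kh(k)}\le e^{-\gamma k}\le d^{-1/2}$. This bounds $\ac$ from above, and hence $\cc\ge n/\ac$ from below.

For the other direction, the trivial bounds $\ac\ge t$ and $\cc\le\lceil n/t\rceil$ let us assume that $pL$ exceeds any given absolute constant. If $t\ge pL^2/(16C_1)$, then $K_0\le t+\log_b(n/t)+2L^2/t$, and Lemma~\ref{lem:greedy} with $\eps=1$ suffices.

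Otherwise $\lambda\sim L$. Take $k=\lfloor K_0-4(C_0+C_1)/p\rfloor$ and $r=\lfloor n/k\rfloor$. Then $0.6L\le g(k)\le L$ and $k\le t+2L\le pL^2/(8C_1)$. Also $h(k)\ge C_1\gamma$ by Proposition~\ref{prop:h}(i). Now Lemma~\ref{lem:pack}(i) and~\eqref{eq:finish} give $\ac\ge n/\cc\ge k-o(1/p)$ a.a.s.
\end{proof}

The next lemma bounds the effect of conditioning on large subsets of a class. Write
\[
\theta_k(x)=\frac{x-L/4}{k-L/4}.
\]

\begin{lemma}\label{lem:overlap}
Suppose $0.6L\le g(k)\le1.25L$ and $P_k\ge d^{-k}$. Let $X_1,\dots,X_m$, with $m\ge1$, be disjoint subsets of a $k$-set $B$, of sizes $x_i>3L/2$. Condition on the graphs $G[X_i]$, and let $c$ be the number of components of the graph on $B$ formed by their edges. Then $B$ is good with probability at most
\[
23^c\,P_k^{\,1-\sum_i\theta_k(x_i)} .
\]
If $t$ is constant and $p$ is bounded away from $1$, the factor $23^c$ can be omitted.
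\end{lemma}

\begin{proof}
Let $t'=\max\{t,L/4\}$, so that $k\le t+2.5L\le11t'$. If $B$ is good, merge its components into parts of size at most $t'$ until no two parts can be merged. At most $2k/t'+1\le23$ parts remain. Let $F$ be the complete multipartite graph with these parts. Given the conditioning, there are at most $23^c$ possibilities for $F$. Each requires
\[
D=e(F)-\sum_ie(F[X_i])
\]
unexposed pairs to be non-edges. So it suffices to show that $q^D\le P_k^{1-\sum\theta_k(x_i)}$.

Suppose $t<L/4$. Then $k<3L$ and $m=1$. Each of the $y=k-x_1$ vertices outside $X_1$ has at least $5L/4$ $F$-neighbours in $X_1$. As $k\ge5L/4$,
\[
q^D\le d^{-5y/4}\le P_k^{5y/(4k)}\le P_k^{y/(k-L/4)}=P_k^{1-\theta_k(x_1)} .
\]
For the last assertion of the lemma, note that each of these $y$ vertices must have fewer than $t$ neighbours in $X_1$. These events are independent, and each has probability at most $d^{-3/2+o(1)}\le d^{-5/4}$.

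Suppose $t\ge L/4$, so that $e(F)\ge f(k)\ge0.6Lk$. Let $X$ be one of the $X_i$, of size $x$, and let the largest part of $F[X]$ have $x-s$ vertices. Then $e(F[X])\le s(x-s/2)$. Every vertex outside $X$ has at least $s$ $F$-neighbours in $X$, so $e(F)\ge e(F[X])+s(k-x)$. If $s\ge L/2$, it follows that
\[
\frac{e(F[X])}{e(F)}\le\frac{x-s/2}{k-s/2}\le\theta_k(x).
\]
If $s<L/2$, then again $e(F[X])\le xL/2\le0.6L(x-L/4)\le\theta_k(x)e(F)$. Since $\sum\theta_k(x_i)\le1$, we get $D\ge(1-\sum\theta_k(x_i))f(k)$. We finish by using $q^{f(k)}\le P_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
The hypotheses give $k_j\ge0.6L$ and $pL\ge4C_1$. For large $C_1$ we thus have $L\ge15$, $k_jp\ge e$, $r\le d$ and $C_1\gamma\le\ell/4$. In both cases $h(k_j)\ge0$, so $P_{k_j}\ge d^{-k_j}$ and Lemma~\ref{lem:overlap} applies.

Let $Z$ count the sequences of $r$ disjoint good sets of sizes $k_1,\dots,k_r$, and let $\eta=\ell^{-11}$. We shall show that
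\begin{equation}\label{eq:goal}
\Exp Z^2\le e^{2\eta n}(\Exp Z)^2 .
\end{equation}
To see that this suffices, let $Y$ be the largest number of vertices covered by $r$ good sets. Changing the edges at one vertex changes $Y$ by at most $1$. By the bounded differences inequality, each of $\Pr(Y\ge\Exp Y+s)$ and $\Pr(Y\le\Exp Y-s)$ is at most $e^{-2s^2/n}$. By~\eqref{eq:goal}, $\Pr(Y\ge N)\ge e^{-2\eta n}$. Hence $\Exp Y\ge N-\sqrt\eta\,n$, and a.a.s.\ $Y\ge N-2\sqrt\eta\,n\ge N-n/\ell^5$.

\paragraph{Reduction to cells.}
Let $(A_i)$ and $(B_j)$ be independent uniformly random sequences of disjoint sets of the given sizes. Call each $A_i\cap B_j$ a {\it cell}. A cell of size $x$ is {\it tiny} if $x\le1+\eta/\beta$, {\it small} if $1+\eta/\beta<x\le3L/2$, and {\it large} otherwise. For a large cell in $B_j$, write $y=k_j-x$. In case~(ii) only, call a large cell {\it full} if $y\le C_2k^2/(\ell L)$, where the constant $C_2$ is chosen below. Full cells have $y=o(k)$, so each $A_i$ and each $B_j$ contains at most one.

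We claim that
\begin{equation}\label{eq:weights}
\frac{\Exp Z^2}{(\Exp Z)^2}\le\Exp\prod_{i,j}w_j(|A_i\cap B_j|),\qquad
w_j(x)=\begin{cases}
b^{\binom x2}&\text{for tiny and small cells,}\\
e^{o(k)}P_{k_j}^{-\theta_{k_j}(x)}&\text{for full cells,}\\
23^kP_{k_j}^{-\theta_{k_j}(x)}&\text{for other large cells.}
\end{cases}
\end{equation}
Fix both sequences, and condition on good graphs $G[A_i]$. The events that the $B_j$ are good are then independent. They are decreasing, so we may replace the graphs on the tiny and small cells by empty graphs. Removing the conditioning on such a cell then costs a factor of at most $b^{\binom x2}$. Now apply Lemma~\ref{lem:overlap} to the large cells of each $B_j$. This proves~\eqref{eq:weights}, except that if $t\to\infty$, a full cell $X$ carries a factor $23^{y+c(X)}$, where $c(X)$ counts the components of $G[X]$.

Distinct full cells lie in distinct $A_i$, so these factors are independent given that all $A_i$ are good. Each has conditional mean $e^{o(k)}$, provided that for every fixed $\eps>0$,
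\begin{equation}\label{eq:few}
\Pr(A_i\text{ is good and }c(X)\ge\eps k)\le P_{k_i}e^{-\omega(k)} .
\end{equation}
Here $kp\to\infty$. If $t<L/4$, then $|A_i\setminus X|=O(1/p)$. Isolating these vertices shows that $P_x\le P_{k_i}e^{O(k)}$, and~\eqref{eq:few} follows from the last part of Lemma~\ref{lem:P} applied to $X$. If $t\ge L/4$, group the components of $A_i$ into at most $23$ parts as before. Some part contains a stable set of size $s=\lceil\eps k/23\rceil$. So the probability is at most $46^kq^{f(k_i)+\binom s2}$, and~\eqref{eq:few} follows again. This proves~\eqref{eq:weights}.

The tiny cells together contribute a factor of at most $e^{\eta n}$. For the others we use a union bound. The probability that specified cells have sizes $x_1,\dots,x_m$, with sum $x\le n$, is at most
\begin{equation}\label{eq:cells}
\frac1{(n)_x}\prod_{i}\binom k{x_i}^2x_i!\le e^{n\Phi(x/n)}\prod_i\sigma(x_i),\qquad\text{where}\quad
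\sigma(x)=\binom kx^2\frac{x!}{n^x}\le\left(\frac{ek^2}{nx}\right)^x .
\end{equation}
Indeed, view $(B_j)$ as the image of a fixed sequence under a random permutation. For each cell, choose its vertices, their preimages, and a bijection between the two. The permutation extends these bijections with probability at most $1/(n)_x$.

\paragraph{Bounding the small cells.}
Let $C'$ be any constant. Since $\beta\le p/q$, a small cell has $xp\ge\eta$. Also $kp\le\ell^2$, so $k^2/(nx)\le d^{-1+o(1)}$ and
\[
e^{C'x}w_j(x)\sigma(x)\le\bigl(d^{-1+o(1)}b^{(x-1)/2}\bigr)^x .
\]
For $2\le x\le7$ we have $b^{(x-1)/2}\le d^{1/5}$, and the bound is at most $d^{-3/2}$. For $8\le x\le3L/2$ we have $b^{(x-1)/2}\le d^{3/4}$, and it is at most $d^{-x/5}$. The sum over all small $x$ is therefore $O(d^{-3/2})$.

\paragraph{Bounding the large cells.}
Put $h_j=C_1\gamma$ in case~(i) and $h_j=h(k_j)$ in case~(ii). Then $P_{k_j}^{-1/k_j}\le e^{1-h_j}n/k_j$, and the right-hand side is at least $\sqrt d$. Moreover $k_j\theta_{k_j}(x)\le x-Ly/(4k)$. Also $\sigma(x)\le(k/(en))^xe^{2k}$, and the factor $e^{2k}$ improves to $e^{o(k)}$ if $x\sim k$. Together these give
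\begin{equation}\label{eq:large}
w_j(x)\sigma(x)\le\exp\left(O(k)-h_jx-\frac{\ell Ly}{8k}\right).
\end{equation}
The implied constant is absolute, and for full cells $O(k)$ may be replaced by $o(k)$.

\paragraph{Summing over the cells.}
In case~(i) we use $\Phi(u)\le u$ in~\eqref{eq:cells}, which charges each cell a factor $e^x$. Here $\ell L/(8k)\ge C_1\gamma$. If $C_1$ is large, \eqref{eq:large} thus gives $e^xw_j(x)\sigma(x)\le e^{-3\gamma k}$ for large cells. The sum of this over $x$ is at most $d^{-3/2}$, as $\gamma k\ge0.6\ell$. Hence the ratio in~\eqref{eq:weights} is at most $e^{\eta n}(1+O(d^{-3/2}))^{r^2}$. Since $r\le d\le n$, this proves~\eqref{eq:goal}.

In case~(ii) there is a constant $C'=C'(a)$ such that
\[
\Phi(u+u')\le\Phi(u)+au/4+C'u'\qquad(u,u'\ge0,\ u+u'\le1).
\]
To see this, choose $\delta>0$ with $\Phi(1-2\delta)+a(1-2\delta)/4\ge1$, and let $C'=1/\delta$. If $u\ge1-2\delta$ or $u'\ge\delta$, use $\Phi\le1$. Otherwise use $\Phi'\le\log(1/\delta)$ on $[0,1-\delta]$.

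Apply this in~\eqref{eq:cells} with $un$ the total size of the full cells. Bound $n\Phi(u)$ by~\eqref{eq:partial}, where $J$ indexes the $B_j$ that contain a full cell. A full cell in $B_j$ is thereby charged a factor $r^{-1}\exp(k_jh_j-3ak_j/4)$, and any other cell a factor $e^{C'x}$.

By~\eqref{eq:large}, the charged terms for full cells sum over $x$ to at most $e^{-ak/2}/r$. For other large cells each charged term is at most $\exp(O(k)+C'k-C_2k/8)$, which is at most $e^{-3\gamma k}$ if $C_2$ is large. Therefore
\[
\frac{\Exp Z^2}{(\Exp Z)^2}\le e^{\eta n}\left(1+O(d^{-3/2})+\frac{e^{-ak/2}}r\right)^{r^2}.
\]
As $k=\Omega(\ell)$, this proves~\eqref{eq:goal}.

Finally, if $p$ is bounded away from $0$, then tiny cells have at most one vertex and the factor $e^{\eta n}$ is absent. For $r=1$ the ratio is then $1+o(1)$, so $Z>0$ a.a.s.
\end{proof}

\section{The sharp estimate: $t=o(pL^2)$}\label{sec:small}

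In this section $p$ is bounded away from $1$ and $t=o(pL^2)$. Both $K_\alpha$ and $K_\chi$ equal $K_0+O(1/p)$. For $k=K_0+O(1/p)$ we have $g(k)\sim L$, $k=o(pL^2)$ and $h(k)=O(1)$. So to apply Lemma~\ref{lem:pack}(ii) we need only check~\eqref{eq:partial}. In this range, part~(iii) of Theorem~\ref{thm:sharp} follows from part~(ii).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i) for $t=o(pL^2)$]
Fix $0<\eps<1$. For $k=\lfloor K_\alpha+\eps/p\rfloor+1$, Proposition~\ref{prop:h}(ii) gives $h(k)\le-\eps/5$, so a.a.s.\ $\ac<k$.

For $k=\lfloor K_\alpha-\eps/p\rfloor$ it gives $h(k)\ge\eps/5$. Take $a=\eps/10$. If $p$ is bounded away from $0$, then~\eqref{eq:partial} holds with $r=1$, and a.a.s.\ $\ac\ge k$. If $p\to0$, take $r=\lfloor\eps n/(20k)\rfloor$ sets of size $k$. Then~\eqref{eq:partial} holds because $\log r=o(k)$ and $\Phi(u)\le u^2$. So a.a.s.\ $\ac\ge k-n/(r\ell^5)=k-o(1/p)$.
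\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let
\[
\psi(x)=\beta(\lambda^*-g(x))-\ell/K_0 .
\]
Then $\psi(K_\chi)=1$. Let $u_1$ be the largest $u\in[0,1]$ with $\Phi(u)\le u\psi(k+1)$. This is the inequality in the definition of $u^*$, so $k+u^*=\min\{K_\chi,k+u_1\}$.

\paragraph{Bounding $\cc$ from below.}
Call a good set {\it typical} if its size is within $\sqrt\ell/p$ of $K_0$. Fix $\eps>0$. We claim that a.a.s.\ every family of disjoint typical sets, with mean size $\bar k$ and covering $un\ge\eps n$ vertices, satisfies
\begin{equation}\label{eq:necessary}
\psi(\bar k)\ge\Phi(u)/u-\eps .
\end{equation}
There are $e^{o(n)}$ possible sequences of sizes $k_1,\dots,k_R$, and $\log R!=un\ell/K_0+o(n)$. By Proposition~\ref{prop:h}(ii) and the convexity of $f$, each sequence contributes
\[
\frac{(n)_{un}}{R!}\prod_j\frac{P_{k_j}}{k_j!}\le\frac{(n)_{un}}{n^{un}R!}\exp\Bigl(\sum_jk_jh(k_j)\Bigr)\le\exp\bigl(n(u\psi(\bar k)-\Phi(u)+o(1))\bigr)
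\]
to the expected number of unordered families. The claim follows.

Take an optimal colouring. By Theorem~\ref{thm:uniform}, its mean and maximum class sizes are both $K_0+O(1/p)$. So only $o(\cc)$ classes are atypical, and they are the smallest ones. Applying~\eqref{eq:necessary} to the typical classes gives $\psi(n/\cc)\ge1-o(1)$, that is, $n/\cc\le K_\chi+o(1/p)$.

Now let $u=\min\{1,n/\cc-k\}$, and suppose $u\ge2\eps$. As class sizes are integers, the $\lfloor u\cc\rfloor$ largest classes have mean size at least $k+1$. The typical ones among them cover $(u+o(1))n$ vertices. So~\eqref{eq:necessary} gives $\Phi(u)/u\le\psi(k+1)+\eps+o(1)$, and hence $u\le u_1+2\eps+o(1)$. Since $\eps$ is arbitrary, the two bounds give $n/\cc\le k+u^*+o(1/p)$.

\paragraph{Bounding $\cc$ from above.}
Fix $a>0$, and redefine $K_\chi$, $k$, $u_1$ and $u^*$ with $\psi-2a$ in place of $\psi$. This changes $k+u^*$ by $O(a/p)$. Indeed, as functions of the shift, $K_\chi$ has slope at most $4/\beta$ in absolute value, and for fixed $k$ the slope of $u_1$ is at most $2$ in absolute value. There is no jump when $K_\chi$ crosses an integer, since $u_1\to1$ as $K_\chi\uparrow k+1$.

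Take $\lfloor u^*n/(k+1)\rfloor$ sets of size $k+1$ and $\lfloor(1-u^*)n/k\rfloor$ sets of size $k$, and let $r$ be their total number. Let $\Psi$ be the continuous function with $\Psi(0)=0$, slope $\psi(k+1)-2a$ on $[0,u^*]$, and slope $\psi(k)-2a$ on $[u^*,1]$. By definition $\Psi(u^*)\ge\Phi(u^*)$. As $\psi$ is convex on $[k,k+1]$, also $\Psi(1)\ge\psi(k+u^*)-2a\ge1=\Phi(1)$. Since $\Phi$ is convex, $\Psi\ge\Phi$ on $[0,1]$.

By Proposition~\ref{prop:h}(ii) and $\log r\le\ell$, each summand on the left of~\eqref{eq:partial} is at least $k_j(\psi(k_j)-2a)$. If the sets indexed by $J$ have $vn$ vertices in all, the sum is therefore at least $n\Psi(v)\ge n\Phi(v)$. So Lemma~\ref{lem:pack}(ii) applies, and~\eqref{eq:finish} gives $n/\cc\ge k+u^*-o(1/p)$ a.a.s. Let $a\to0$.
\end{proof}

\section{Large components: $t=\Omega(pL^2)$}\label{sec:large}

Now let $p$ be bounded away from $1$ and $t=\Omega(pL^2)$. Then $L=o(t)$, and $L\ell/t\to I(z_0)$, where $z_0=\lim z\in(0,1]$. By~\eqref{eq:star}, $\beta\lambda^*=\log(en/t)-z_0+o(1)$. Also $\beta(\lambda^*)^2/t\to I(z_0)$. Lemma~\ref{lem:K} therefore gives
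\[
K_\alpha=t+\log_b\frac n{z_0t}+o(1/p),\qquad\text{and}\qquad
K_\chi=t+\log_b\frac n{ez_0t}+o(1/p)\quad\text{if }t=o(n).
\]
The expected number of good sets no longer predicts these values, because a small set can be completed to a good set in many ways. We work with common non-neighbourhoods instead. We use Chernoff's bound in the following form: a sum of independent indicators with mean at most $\mu\le x$ is at least $x$ with probability at most $e^{-xI(\mu/x)}$.

\begin{lemma}\label{lem:robust}
Let $z_0<\zeta<1$. A.a.s.\ every set of $m\ge n/\ell^2$ vertices contains a good set of size $t+\lfloor\log_b(m/(\zeta t))\rfloor$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $t=\Omega(pL^2)$]
If $z_0=1$, then Lemma~\ref{lem:greedy} with small $\eps$ gives the lower bound on $\ac$ and the upper bound on $\cc$. If $z_0<1$, use Lemma~\ref{lem:robust} with $\zeta$ close to $z_0$. It gives the bound on $\ac$ directly. For $\cc$, remove the sets that it supplies one at a time, as in~\cite{Bol,McD}, and use $t$-sets once fewer than $n/\ell^2$ vertices remain. These last $O(n/(t\ell^2))$ classes each fall short of the size in the lemma by at most $2L$, a total of $o(n/(tp))$. So the count~\eqref{eq:greedy} applies with $\log_b(1/\zeta)-o(1/p)$ in place of $-\eps/p$, and gives the bound in~(iii).

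For the opposite bounds, fix $0<\zeta<z_0$, so that $I(\zeta)>I(z_0)$. The number of vertex sets of size at most $(1+o(1))L$ is at most
\begin{equation}\label{eq:entropy}
\exp((1+o(1))L\ell)=\exp(t(I(z_0)+o(1))).
\end{equation}
A.a.s.\ no $\lceil2L\rceil$-set has $t/2$ common non-neighbours, since the expected number of such sets is at most $e^{O(t)}(2e/d)^{t/2}$.

Consider a good set of size $k=t+s$, where $0<s\le2L$. It contains a union of components of size between $s$ and $k/2$. Indeed, if some component has at least $k/2$ vertices, take all the others; if not, add components in decreasing order of size until $k/4$ is reached. By the last paragraph this union has fewer than $2L$ vertices. So the good set contains disjoint sets $S$ and $T$, with no edges between them, of sizes $s$ and $t_1=\lceil t-2L\rceil\sim t$.

\paragraph{Bounding $\ac$ from above.}
Let $s=\lceil\log_b(n/(\zeta t))\rceil$. A given $s$-set has $t_1$ common non-neighbours with probability at most $\exp(-t(I(\zeta)+o(1)))$. By~\eqref{eq:entropy}, a.a.s.\ no $s$-set does. Hence $\ac<t+\log_b(n/(\zeta t))$.

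\paragraph{Bounding $\cc$ from below.}
Let $t=o(n)$, and suppose that some colouring has mean class size at least $t+\log_b(n/(e\zeta t))$. Discard the classes of size less than $t+\frac12\log_b(n/t)$. By the bound on $\ac$, only a fraction $o(1)$ is discarded. There remain $R\sim n/t$ classes, of sizes $t+s_1\ge\dots\ge t+s_R$, and the $s_j$ have mean at least $\log_b(n/(e\zeta t))$.

Choose $S_j$ and $T_j$ in the $j$th class as above. Let $V=\bigcup T_j$, so that $|V|\sim n$, and let $\pi_j=q^{s_j}=o(1)$. For $v\in V$, define $\phi(v)=\pi_j^{\zeta-1}$, where $j$ is least such that $v$ has no neighbour in $S_j$. Put $\phi(v)=0$ if there is no such $j$. Every $v\in T_j$ has $\phi(v)\ge\pi_j^{\zeta-1}$, and so
\begin{equation}\label{eq:product}
\prod_{v\in V}\phi(v)\ge\left(\frac n{e\zeta t}\right)^{(1-\zeta)|V|}.
\end{equation}

Now fix $V$ and the $S_j$ in advance. Then the $\phi(v)$ are independent. With $H_j=\pi_1+\dots+\pi_j$, H\"older's inequality gives
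\[
\Exp\phi(v)\le\sum_j\pi_j^\zeta e^{-H_{j-1}}\le R^{1-\zeta}\Bigl(\sum_j\pi_je^{-H_{j-1}/\zeta}\Bigr)^\zeta\le(1+o(1))\left(\frac nt\right)^{1-\zeta}\zeta^\zeta .
\]
The last step compares the sum with $\int_0^\infty e^{-x/\zeta}\,dx=\zeta$. By Markov's inequality, \eqref{eq:product} has probability at most
\[
(\zeta e^{1-\zeta}+o(1))^{|V|}=\exp(-n(I(\zeta)+o(1))).
\]
There are $e^{o(n)}$ choices for $R$ and $V$. By~\eqref{eq:entropy}, there are at most $\exp(n(I(z_0)+o(1)))$ choices for the $S_j$. So a.a.s.\ no such colouring exists. Letting $\zeta\uparrow z_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Here $t=\Theta(L\ell)$. Fix a set of $m\ge n/\ell^2$ vertices, and let $s=\lfloor\log_b(m/(\zeta t))\rfloor\sim L$. Choose a subset $W$ of size $w=\lfloor(1-\ell^{-1/3})\zeta tb^s\rfloor=\Theta(m)$, so that $wq^s\sim\zeta t$. For a small constant $\delta>0$, let $R=\lfloor\delta w/t\rfloor=d^{1-o(1)}$. As $Rs=O(m/\ell)$, the other $m-w$ vertices contain $\lfloor\sqrt\ell\rfloor$ disjoint sets $U$ of size $Rs$. For $S\subseteq U$, let $T(S)$ be the set of vertices of $W$ with no neighbour in $S$.

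We show that, with probability $1-e^{-\Omega(m)}$, a given $U$ contains an $s$-set $S$ with $|T(S)|\ge t$. This suffices. The sets $U$ behave independently, so all fail with probability $e^{-\Omega(m\sqrt\ell)}$, while there are at most $(e\ell^2)^m$ sets of size $m$.

Fix $0<\eps<1/4$ with $(1+\eps)I(\zeta/(1+\eps))<(1-4\eps)I(z_0)$, and let $t'=\lceil(1+\eps)t\rceil$. By Stirling's formula and $tI(z_0)\sim s\ell$,
\[
\pi:=\Pr(\Bin(w,q^s)=t')=\exp(-t'I(\zeta t/t')+o(t))\ge d^{-(1-3\eps)s}.
\]
Call an ordered partition $(A_1,\dots,A_R)$ of $U$ into $s$-sets {\it valid} if the $T(A_i)$ are disjoint and of size $t'$. Let $Z$ count the valid partitions. Given their sizes, the $T(A_i)$ are independent uniform subsets of $W$. So a partition is valid with probability at least $\pi^R(1-Rt'/w)^{Rt'}=\pi^Re^{-O(\delta Rt)}$.

Condition on $(A_i)$ being valid with $T(A_i)=T_i$. That is, there are no edges between $A_i$ and $T_i$, and every vertex of $W\setminus T_i$ has a neighbour in $A_i$. For a second partition $(B_j)$, we bound the probability of the decreasing event that $|T(B_j)|\ge t'$ for all $j$. By Harris's inequality, increasing and decreasing events are negatively correlated, so we may drop the second part of the conditioning. The $|T(B_j)|$ are then independent, and each is a sum of independent indicators with mean
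\[
wq^s+t'q^s\sum_i\bigl(b^{|A_i\cap B_j|}-1\bigr).
\]
If every cell of $B_j$ has size at most $(1-\eps)s$, then by convexity the second term is at most $2t'q^{\eps s}=o(t)$. In that case $\Pr(|T(B_j)|\ge t')\le\pi e^{o(t)}$. For the other $j$ we use the bound $1$.

Now apply~\eqref{eq:cells} with $Rs$ and $s$ in place of $n$ and $k$, and use $\Phi(u)\le u$. This gives
\[
\frac{\Exp Z^2}{(\Exp Z)^2}\le e^{O(\delta Rt)}\Bigl(1+\pi^{-1}\sum_{x>(1-\eps)s}(2e^2/R)^x\Bigr)^{R^2}\le e^{O(\delta Rt)}(1+d^{-\eps s})^{R^2}=e^{O(\delta Rt)},
\]
with absolute implied constants.

Let $Y$ be the maximum of $\sum|T_i|$ over all partitions $(A_i)$ of $U$ into $s$-sets and all disjoint sets $T_i\subseteq T(A_i)$. Then $\Pr(Y\ge Rt')\ge\Pr(Z>0)\ge e^{-O(\delta Rt)}$. View $Y$ as a function of the independent neighbourhoods in $U$ of the vertices of $W$. Changing one of them changes $Y$ by at most $1$, and the event $Y\ge y$ is certified by $y$ of them. For such a function, Talagrand's inequality~\cite[Theorem~7.7.1]{AS} states that $\Pr(Y\le y-x)\Pr(Y\ge y)\le e^{-x^2/(4y)}$. Therefore
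\[
\Pr(Y\le Rt)\le\exp\bigl(-\eps^2Rt/8+O(\delta Rt)\bigr)=e^{-\Omega(m)}
\]
if $\delta$ is small enough. When $Y>Rt$, some $s$-set $S\subseteq U$ has $|T(S)|>t$, as required.
\end{proof}

\appendix
\section{Proofs of the auxiliary statements}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
On $[it,(i+1)t]$ we have $f(k)=itk-\binom{i+1}2t^2$. So $f$ is continuous with increasing slopes. On the same interval, $g'(k)=\binom{i+1}2t^2/k^2$ decreases from $(i+1)/(2i)$ to $i/(2i+2)$. Since $g(it)=(i-1)t/2$, the solution of $g(k)=x$ has $i=\lfloor1+2x/t\rfloor$ and equals $\binom{i+1}2t^2/(it-x)=x\kappa(t/x)$. The case $i=1$ gives the last formula. The bounds on $K$ follow from $(k-t)/2\le g(k)\le k-t$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:conn}]
We use the classical link between graph search and parking functions. Explore $G_{j,p}$ from one vertex. At each step, process one discovered vertex by testing its pairs with all undiscovered vertices. The steps at which the other $j-1$ vertices would be discovered are independent geometric variables with parameter $p$. The graph is connected exactly when, for each $i<j$, at least $i$ of them are at most $i$; that is, when they form a parking function.

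In particular they must all be at most $j$, which has probability $(1-q^j)^{j-1}$. Given this, they are independent, and each is stochastically dominated by a uniform element of $[j]$. Being a parking function is a decreasing property, and there are $j^{j-2}$ parking functions of length $j-1$~\cite[Exercise~5.49]{Sta}. Hence
\[
(1-q^j)^{j-1}/j\le c_j\le(1-q^j)^{j-1}.
\]
Now use $(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Let $\delta=2/\ell^5$ and $D=3\delta d$. For $s\le\delta n$, the expected number of $s$-sets that span at least $Ds$ edges is at most
\[
\left(\frac{en}s\left(\frac{esp}{2D}\right)^D\right)^s\le\left(\frac e\delta\,2^{-D}\right)^s .
\]
The sum over $s\ge1$ is $o(1)$. So a.a.s.\ every set of at most $\delta n$ vertices induces a $2D$-degenerate graph, which can be coloured with at most $2D+1$ colours.
\end{proof}

\end{document}
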